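\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\q}{{\bf q}}

\begin{document}

\title{\bf The Strongest Attractive and Repulsive Casimir Forces with General Homogeneous Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sign and size of the Casimir force between parallel plates are set by the boundary conditions. In the four-parameter family of Asorey and Mu\~noz-Casta\~neda, the extremes are the periodic and anti-periodic conditions. We consider all homogeneous self-adjoint boundary conditions for a scalar field, allowing the boundary matrix to depend on the momentum along the plates. We characterise those which are stable at every separation. For this class we prove optimal upper and lower bounds on the Casimir energy and force, in any dimension and for any mass, and we find the conditions that saturate them. These are neither periodic nor anti-periodic. For a massless field in three dimensions, the strongest repulsion is about $24.5$ times the anti-periodic one, and the strongest attraction lies between three and four times the periodic one. For independent plates, the strongest repulsion is about $48$ times the Dirichlet--Neumann value. The general bounds remain optimal among isotropic differential boundary conditions.
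\end{abstract}

\maketitle

\section{Introduction}

A confined quantum field responds to its walls even in the vacuum state. The resulting Casimir force \cite{casimir} is attractive between mirror-image bodies \cite{KK}, but can be repulsive between different ones \cite{boyer}. It is natural to ask how large it can be made, in either direction, by a choice of boundary conditions.

Asorey and Mu\~noz-Casta\~neda \cite{AM} studied this question for a massless scalar field between parallel plates. They described the plates by a constant matrix $U\in U(2)$ \cite{AIM} and required the Laplacian to be non-negative at every separation, which selects a four-parameter set $\mathcal M_F$. They found that periodic conditions give the strongest attraction and anti-periodic conditions the strongest repulsion, and they put this forward as a property of all dimensions. Their formalism has since been applied to heat kernels \cite{MKB}, finite temperature \cite{thermal} and massive fields \cite{massive}.

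Homogeneity does not force $U$ to be constant. The matrix may depend on the momentum along the plates, as noted in Ref.~\cite{thermal}, where that case was set aside. Examples are the oblique conditions of Ref.~\cite{oblique} and the non-local Robin conditions of Saharian and Esposito \cite{SE}, who computed the force between two independent plates. Such plates can carry stable surface modes. Their reflection coefficients at imaginary frequency then exceed one in modulus, and the usual bounds for passive mirrors \cite{LJR,HJ} do not apply. The influence of surface modes on repulsion \cite{PL}, and the enhancement of massive Casimir interactions by localised zero modes \cite{zero}, have been discussed in particular models. To our knowledge, the optimal bounds for the complete class of stable boundary conditions have not been determined.

In this paper we determine them. Section 2 describes the class and states the result, which is proved in Sections 3 and 4. Sections 5 and 6 give explicit values. They also show that the anti-periodic force is already exceeded by a first-order differential condition, and that for a massive field both extremes of Ref.~\cite{AM} are exceeded by constant matrices $U$.

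\section{Vacuum Energy with General Homogeneous Boundary Conditions}

Let $\psi$ be a free complex scalar field of mass $m\ge0$ in the slab $\mathbb R^{D-1}\times[0,L]$, with $D\ge2$ and transverse coordinate $z$. A Fourier transform along the plates reduces $-\Delta+m^2$ to the operators
\[
A=-\frac{d^2}{dz^2}+k^2,\qquad k=\sqrt{\q^2+m^2}.
\]
Let $\varphi=(\psi(L),\psi(0))$, and let $\dot\varphi$ be the pair of outward normal derivatives. The self-adjoint extensions that commute with translations along the plates are given by
\begin{equation}
\varphi-i\dot\varphi=U(\q)\,(\varphi+i\dot\varphi),
\end{equation}
where $U(\q)\in U(2)$ is any measurable function. We keep $U$ fixed when the plates move. As in Refs.~\cite{AM,thermal}, we call it \emph{consistent} if the operator is non-negative for every $L>0$. Until the end of Section 4 we work at a fixed momentum with $k>0$.

Let $V=\ker(U+1)^\perp$ and $M=i(1-U)(1+U)^{-1}|_V$. The quadratic form of $A$ is
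\begin{equation}\label{form}
\int_0^L\left(|\psi'|^2+k^2|\psi|^2\right)dz+\langle\varphi,M\varphi\rangle,\qquad \varphi\in V .
\end{equation}
Every subspace $V\subset\mathbb C^2$ and every Hermitian $M$ on it arise in this way. The set $\mathcal M_F$ corresponds to $M\ge0$.

For $\omega\ge0$ we introduce
\begin{equation}\label{not}
\kappa=\sqrt{k^2+\omega^2},\quad T=\tanh\frac{\kappa L}{2},\quad g=\kappa T,\quad f=\frac{\kappa}{T},
\end{equation}
\[
W=\frac{f-g}{2}=\frac{\kappa}{\sinh\kappa L},\qquad C=\frac{f+g}{2}=\kappa\coth\kappa L .
\]
The functions $T,f,g$ increase with $\omega$, whereas $W$ decreases. The values of $T$ and $W$ at $\omega=0$ are denoted by $\tau$ and $W_0$.

In the even/odd basis $(1,\pm1)/\sqrt2$, the solutions of $\psi''=\kappa^2\psi$ satisfy $\dot\varphi=\Lambda\varphi$ with $\Lambda={\rm diag}(g,f)$. Since $fg=\kappa^2$, the determinant of the form $\Lambda+M$ on $V$ is
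\begin{equation}\label{J}
J=u\,\omega^2+w+a f+b\,g ,
\end{equation}
where
\[
(u,w,a,b)=\begin{cases}
(1,\ k^2+\det M,\ M_{ee},\ M_{oo}) & \text{if } V=\mathbb C^2,\\
(0,\ M,\ |v_o|^2,\ |v_e|^2) & \text{if } V=\mathbb C v,\ |v|=1,\\
(0,\ 1,\ 0,\ 0) & \text{if } V=0 .
\end{cases}
\]
A positive constant factor in $J$ will be irrelevant.

\subsection*{a) Consistency}

For given $\varphi$, the form (\ref{form}) is minimised by the solution of $\psi''=k^2\psi$. Hence $U$ is consistent if and only if
\[
{\rm diag}(k\tau,k/\tau)+M\ge0\quad\text{on } V,\qquad\text{for all }\tau\in(0,1).
\]
For $V=\mathbb C^2$ the diagonal entries give $a\ge0$ and $b\ge-k$. In every case the determinant gives $w+k(a/\tau+b\tau)\ge0$. Taking the infimum over $\tau$, we obtain the necessary and sufficient conditions
\begin{equation}\label{cons}
a\ge0,\qquad b\ge-uk,\qquad
w\ge\begin{cases}-k(a+b)& \text{if } b\le a,\\ -2k\sqrt{ab}&\text{if } b>a.\end{cases}
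\end{equation}
If $U$ is constant and $m=0$, the limit $k\to0$ gives back $M\ge0$. In general the consistent set is larger.

\subsection*{b) Casimir energy and pressure}

The function $h=\kappa^{-1}\sinh(\kappa L)\,J$ is entire in $\omega^2$, and it vanishes when $-\omega^2$ is an eigenvalue of $A$. Up to normalisation it is the spectral function of Ref.~\cite{AM}. We factorise it as
\[
h=\e^{\kappa L}\cdot\frac{J_\infty}{2\kappa}\cdot G,\qquad J_\infty=u\omega^2+w+(a+b)\kappa,\qquad G=(1-\e^{-2\kappa L})\frac{J}{J_\infty}.
\]
In the usual representation of the sum of frequencies as $\pi^{-1}\int_0^\infty\log h\,d\omega$, the first factor gives the bulk energy and the second the self-energy of the plates. Removing both \cite{AM,thermal} defines the Casimir energy per unit area,
\begin{equation}\label{E}
E_U(L)=\int\frac{d^{D-1}\q}{(2\pi)^{D-1}}\,\varepsilon,\qquad \varepsilon=\frac1\pi\int_0^\infty\log G\,d\omega .
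\end{equation}
The pressure is $P_U=-dE_U/dL$, and it is positive when the plates repel.

We shall use three elementary consequences of consistency.
\begin{enumerate}
\item For small $\omega$, the matrix $\Lambda$ exceeds its value at $\omega=0$ by at least a positive multiple of $\omega^2$. Thus $J$ and $J_\infty$ are positive for $\omega>0$ and vanish at worst as a power of $\omega$. It follows that $\varepsilon$ is finite and continuous in $L$.
\item We have $\partial_LJ=W(bg-af)$, which has one sign for all $\omega$ once $L$ is large. By monotone convergence, $\varepsilon\to0$ as $L\to\infty$.
\item Unless $a=b=0$, in which case $J$ does not depend on $L$, there is at most one separation at which $J|_{\omega=0}=0$. It occurs only if $b>a$ and $\tau^2=a/b$.
\end{enumerate}
Away from that exceptional separation we may differentiate under the integral. The pressure $p=-\partial_L\varepsilon$ of one momentum is
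\begin{equation}\label{p}
p=p_d+\frac{I}{\pi},\qquad I=\int_0^\infty W\,\frac{af-bg}{J}\,d\omega ,
\end{equation}
where $p_d=-\frac2\pi\int_0^\infty\kappa\,(\e^{2\kappa L}-1)^{-1}d\omega$ is the Dirichlet value.

Periodic conditions have $J=g$ and anti-periodic conditions have $J=f$, so that $I=\mp\int_0^\infty W d\omega$. If $M\ge0$, then $a,b\ge0$ and $J\ge af+bg$, and these two values are the extremes. This is the passive-mirror argument of Refs.~\cite{LJR,HJ}, and it confirms the statement of Ref.~\cite{AM} inside $\mathcal M_F$. Outside $\mathcal M_F$ the ratio $(af-bg)/J$ is unbounded, and no single boundary condition is extremal at all frequencies.

\subsection*{c) The extremal boundary conditions}

Let $K=\sqrt{m^2-\Delta_\parallel}$, where $\Delta_\parallel$ is the Laplacian along the plates. We define $U_+$ by
\begin{equation}\label{Up}
\psi(L)=-\psi(0),\qquad \psi'(L)+\psi'(0)=2K\psi(L).
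\end{equation}
It has $J=f-k$ and satisfies (\ref{cons}). For each length $\ell>0$ we define $U_-^\ell$ by
\begin{equation}\label{Um}
\psi(L)=\e^{-\ell K}\psi(0),\qquad (\psi'+K\psi)(0)=\e^{-\ell K}(\psi'+K\psi)(L).
\end{equation}
Its quadratic form is $\int_0^L|\psi'+k\psi|^2dz$, so it is also consistent. Its determinant is proportional to
\begin{equation}\label{Js}
J_s=g-2sk+s^2f,
\end{equation}
with $s=\tanh(k\ell/2)$. Now put
\[
r=\frac{\kappa+k}{\kappa-k},\qquad N=\kappa(\cosh\kappa L\cosh kL-1)-k\sinh\kappa L\sinh kL,
\]
and
\begin{align}
\varepsilon_+&=\frac1\pi\int_0^\infty\log\left[(1+\e^{-\kappa L})(1+r\e^{-\kappa L})\right]d\omega,\qquad p_+=-\partial_L\varepsilon_+,\label{ep}\\
\varepsilon_-&=\frac1\pi\int_0^\infty\log\frac{2\e^{-\kappa L}N}{\kappa\cosh kL-k\sinh kL}\,d\omega,\label{em}\\
p_-&=p_d-\frac{k^2}{\sinh kL}-\frac1\pi\int_0^\infty\frac{\kappa^2(\cosh\kappa L-\cosh kL)}{N\sinh\kappa L}\,d\omega .\label{pm}
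\end{align}
Let $E_\pm(L)$ and $P_\pm(L)$ be the integrals of these functions over $\q$, as in (\ref{E}).

\medskip\noindent{\bf Theorem.} {\it For every $D\ge2$, $m\ge0$, $L>0$ and every consistent $U$,
\begin{equation}\label{main}
E_-(L)\le E_U(L)\le E_+(L),\qquad P_-(L)\le P_U(L)\le P_+(L).
\end{equation}
The function $E_U$ is locally Lipschitz, and the bounds on $P_U$ hold for every one-sided derivative. All four bounds are attained.
\begin{enumerate}
\item $U_+$ attains both upper bounds at all separations. It is the only maximiser of the energy.
\item $U_-^\ell$ with $\ell=L$ attains both lower bounds, the pressure being the derivative from the right. It is the only minimiser of the energy, up to a relative phase of $v_e$ and $v_o$, which does not affect the spectrum.
\end{enumerate}
Uniqueness is understood for almost every $\q$.}

\medskip
In the proofs we take $L$ as the unit of length.

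\section{The Strongest Attractive Force}

\subsection*{a) Lower bound on the pressure}

The essential case is the family (\ref{Js}) with $0\le s<\tau$. For it $I=-\Phi(s)$, where
\[
\Phi(s)=\int_0^\infty W\,\frac{g-s^2f}{J_s}\,d\omega .
\]
We claim that $\Phi$ is strictly increasing. Differentiating and using $fg=k^2+\omega^2$ gives
\begin{equation}\label{dPhi}
\frac12\Phi'(s)=\int_0^\infty W\left(\frac{k}{J_s}-\frac{2s\omega^2}{J_s^2}\right)d\omega .
\end{equation}
This integrand changes sign, so we transform its first term. From (\ref{not}),
\[
\kappa\partial_\kappa g=g(1+W),\qquad \kappa\partial_\kappa f=f(1-W),\qquad \kappa\partial_\kappa W=W(1-C).
\]
Together with $C+W=f$ and $C-W=g$, these relations give
\[
\frac{d}{d\omega}\frac{\omega W}{J_s}=\frac{W}{J_s}-\frac{W\omega^2}{J_s^2}\left[1+s^2-2sk\,\frac{C-1}{\kappa^2}\right].
\]
The left side integrates to zero, because $J_s|_{\omega=0}=k(\tau-s)^2/\tau>0$. Therefore
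\begin{equation}\label{dPhi2}
\frac12\Phi'(s)=\int_0^\infty\frac{W\omega^2}{J_s^2}\left[k(1+s^2)-2s-2sk^2\,\frac{C-1}{\kappa^2}\right]d\omega .
\end{equation}
The function $(C-1)/\kappa^2=2\sum_{j\ge1}(\kappa^2+\pi^2j^2)^{-1}$ is decreasing. The bracket is thus at least its value at $\kappa=k$, which is $k(1+s^2-2s\coth k)$. This is positive for $s<\tau=\tanh(k/2)$, and the claim follows.

Next we compute the limit $\Phi_*$ of $\Phi$ as $\tau-s\downarrow0$. The separation may vary in this limit as well, since all the estimates are locally uniform in it. On a short interval $0\le\omega\le\delta$,
\[
g-s^2f=\frac{k(\tau^2-s^2)}{\tau}+O(\omega^2),\qquad
J_s=\frac{k(\tau-s)^2}{\tau}+\omega^2\left(\frac\tau k+O(\delta^2)+o(1)\right).
\]
The integral of the resulting Lorentzian over this interval tends to $\pi kW_0+O(\delta)$. On $\omega\ge\delta$ dominated convergence applies. Letting $\delta\to0$,
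\begin{equation}\label{Phistar}
\Phi_*=\pi kW_0+\int_0^\infty W\,\frac{g-\tau^2f}{J_\tau}\,d\omega .
\end{equation}
Substituting $\tau=\tanh(k/2)$ shows that $p_d-\Phi_*/\pi=p_-$.

Now let $U$ be any consistent condition. If $b\le a$, then $af-bg\ge0$ and $I\ge0$. If $b>a$, we normalise $b=1$ and $a=s^2$, with $0\le s<1$. By (\ref{cons}),
\begin{equation}\label{chi}
J=J_s+\chi,\qquad \chi=u\omega^2+w+2sk\ge0 .
\end{equation}
For $s<\tau$ we have $g-s^2f>0$, and so $-I\le\Phi(s)<\Phi_*$. For $s\ge\tau$ we have $sf\ge k$, because $f\ge k/\tau$. Hence
\begin{equation}\label{le1}
g-s^2f=J_s-2s(sf-k)\le J_s ,
\end{equation}
and $-I\le\int_0^\infty Wd\omega=\Phi(0)<\Phi_*$. In all cases $p>p_-$.

The limit (\ref{Phistar}) shows that the pressure of $U_-^\ell$ tends to $p_-$ as $L-\ell\downarrow0$. Since $\Phi(0)$ is the periodic value, $p_-$ is strictly more attractive than the periodic pressure for every $k>0$.

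\subsection*{b) Lower bound on the energy}

The minimiser depends on $L$, so this bound is not the integral of the previous one. We start from
\[
J-J_\infty=(f-\kappa)(a-bT).
\]
Let $Q_s$ be the ratio $J/J_\infty$ for $J=J_s$, and let $\varepsilon_s$ be the corresponding energy. Then $\varepsilon_\tau=\varepsilon_-$, and $Q_s<1$ for $s\le\tau$.

If $b\le a$, then $J/J_\infty\ge1>Q_\tau$, and hence $\varepsilon>\varepsilon_-$. If $b>a$, equation (\ref{chi}) shows that $J/J_\infty$ lies between $Q_s$ and $1$. There are two cases.

For $s<\tau$ we obtain $\varepsilon\ge\varepsilon_s$. At every larger separation, both $s$ and the present value of $\tau$ lie in the interval on which $\Phi$ increases. Integrating the pressure from $L$ to infinity therefore gives $\varepsilon_s>\varepsilon_\tau$.

For $\tau\le s\le1$ we compute
\[
\partial_s\log Q_s=\frac{2(f-\kappa)\left[s\kappa(1+T)-k(s^2+T)\right]}{J_s\left[(1+s^2)\kappa-2sk\right]}.
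\]
The bracket in the numerator is concave in $s$. At $s=1$ it equals $(\kappa-k)(1+T)$, and at $s=\tau$ it equals $T(\tau f-k)+\tau(g-k\tau)$. Both values are positive for $\omega>0$. Thus $Q_s$ increases on $[\tau,1]$, and $J/J_\infty\ge Q_\tau$ pointwise.

We conclude that $\varepsilon\ge\varepsilon_-$, with equality only if $s=\tau$ and $\chi\equiv0$. By (\ref{J}), equality means that $V$ is a line with $|v_o/v_e|=\tau$ and that $M$ is the same as for $U_-^L$.

\section{The Strongest Repulsive Force}

For $U_+$ the integral in (\ref{p}) is
\[
I_+=\int_0^\infty\frac{Wf}{f-k}\,d\omega .
\]
Its competitors include the conditions (\ref{Js}) with $s$ slightly above $\tau$, whose integrands have arbitrarily high peaks. To control them we define
\[
y=\frac{s^2f-g}{J_s},\qquad R(s)=\int_{T<s}W\,y\,d\omega ,
\]
where $T<s$ is exactly the region in which $y>0$. We first prove that
\begin{equation}\label{key}
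R(s)<I_+\qquad\text{for all } 0\le s\le1,\ k>0 .
\end{equation}
As $R(s)=0$ for $s\le\tau$, we assume $s>\tau$.

\subsection*{a) A sum rule}

On the interval where $T<s$, put $x=\log(s/T)>0$ and define $\sigma\in[0,\pi)$ by
\[
\tan\frac\sigma2=\frac{\omega}{\kappa+k}\coth\frac x2 .
\]
Then
\[
y=\frac{\kappa\sinh x}{\kappa\cosh x-k},\qquad \sin\sigma=\frac{\omega y}{\kappa},\qquad \frac{dx}{d\omega}=-\frac{\omega W}{\kappa^2}.
\]
In particular $y\le\kappa/\omega$. Moreover, $s\le1$ implies $\kappa\sinh x\le\kappa(T^{-1}-T)/2=W$. Differentiating $\log\tan(\sigma/2)$, we find
\[
\frac{d\sigma}{d\omega}=\sin\sigma\left(\frac{k}{\kappa\omega}+\frac{\omega W}{\kappa^2\sinh x}\right)\ge y\,\frac{k+\omega^2}{\kappa^2}.
\]
Integration gives
\begin{equation}\label{sum}
\int_{T<s}y\,\frac{k+\omega^2}{\kappa^2}\,d\omega\le\pi .
\end{equation}
Since $(k+\omega^2)/\kappa^2\ge\min(1,1/k)$ and $W\le W_0$, it follows that
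\begin{equation}\label{R1}
R(s)\le\pi W_0\max(1,k).
\end{equation}

For $k\le3/5$ we need a better estimate. In this range $kW\le3/5$, and so
\[
W-\frac35\,\frac{k+\omega^2}{\kappa^2}\le\left(W-\frac35\right)\frac{\omega^2}{\kappa^2}.
\]
We multiply by $y$ and integrate, using (\ref{sum}), $y\le\kappa/\omega$ and $\omega\,d\omega=\kappa\,d\kappa$. The bound $W\le(1+\kappa^2/6)^{-1}$ shows that the positive part of $W-\frac35$ is at most that of $\frac25-\frac{\kappa^2}{10}$. Hence
\begin{equation}\label{R2}
R(s)\le\frac{3\pi}{5}+\int_0^2\left(\frac25-\frac{\kappa^2}{10}\right)d\kappa=\frac{3\pi}5+\frac8{15}<\frac{\pi^2}{4},\qquad k\le\frac35 .
\end{equation}

\subsection*{b) A lower bound for $I_+$}

The functions
\[
W=\prod_{j\ge1}\left(1+\frac{\kappa^2}{\pi^2j^2}\right)^{-1},\qquad \frac2f=\sum_{j\ge0}\frac{8}{\kappa^2+\pi^2(2j+1)^2}
\]
are log-convex in $\kappa^2$ and equal to one at $\kappa=0$. Any such function $F$ satisfies $F(k^2+\omega^2)\ge F(k^2)F(\omega^2)$ and $F(\omega^2)\ge\e^{F'(0)\omega^2}$. Expanding $f/(f-k)$ in powers of $k/f$, the first property gives
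\[
I_+\ge W_0\sum_{n\ge0}\mu_n\tau^n,\qquad \mu_n=\int_0^\infty\frac{\omega}{\sinh\omega}\left(\frac{2}{\omega}\tanh\frac\omega2\right)^nd\omega .
\]
Here $\mu_0=\pi^2/4$ and $\mu_1=2$. The second property gives
\[
\mu_n\ge\int_0^\infty\e^{-(n+2)\omega^2/12}d\omega=\sqrt{\frac{3\pi}{n+2}} .
\]
Let $d_n=4^{-n}\binom{2n}{n}$ be the Taylor coefficients of $(1-\tau)^{-1/2}$. The sequence $16(n+2)d_n^2$ is decreasing, and at $n=2$ it equals $9<3\pi$. Since also $\mu_1=4d_1$, we have $\mu_n\ge4d_n$ for all $n\ge1$. Summing the series, with $(1-\tau)^{-1}=(1+\e^k)/2$,
\begin{equation}\label{Y}
I_+\ge W_0\,Y(k),\qquad Y(k)=\frac{\pi^2}{4}-4+\sqrt{8(1+\e^k)} .
\end{equation}
The function $Y$ is increasing and convex, with $Y(0)=\pi^2/4$ and $Y'(0)=1$.

For $k\le3/5$ we obtain $I_+\ge(1-k^2/6)(\pi^2/4+k)\ge\pi^2/4$, and (\ref{R2}) gives (\ref{key}).

For $k\ge3/5$ we have $Y(k)>\pi^2/4-4+\sqrt{22.4}>\pi$. In addition $(4-\pi^2/4)^2+(2\pi/\e)^2<8$, so the Cauchy--Schwarz inequality yields
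\[
\sqrt{8(1+\e^k)}>4-\frac{\pi^2}{4}+\frac{2\pi}{\e}\,\e^{k/2}\ge4-\frac{\pi^2}4+\pi k .
\]
Thus $Y(k)>\pi\max(1,k)$, and (\ref{R1}) completes the proof of (\ref{key}).

\subsection*{c) Arbitrary consistent conditions}

We now show that $I\le I_+$. There are three cases.

\paragraph{{\rm i)} $b>a$} By (\ref{chi}) and (\ref{key}), $I\le R(s)<I_+$.

\paragraph{{\rm ii)} $0<b\le a$} We normalise $a=1$. The numerator $f-bg$ is positive, and (\ref{cons}) gives
\[
J\ge H_b=(f-k)+b(g-k)=(1-b)(f-k)+bJ_1>0 .
\]
Therefore $I_+-I\ge\int_0^\infty WX_b\,d\omega$, where
\[
X_b=\frac{f}{f-k}-\frac{f-bg}{H_b}=\frac{2b\,C\,(\kappa\tanh\kappa-k)}{(f-k)H_b}.
\]
The function $X_1$ changes sign exactly once, from negative to positive, at some $\omega_1$. We can write $X_b=\theta X_1$ with $\theta=bJ_1/H_b>0$. The ratio $J_1/(f-k)=2-2W/(f-k)$ increases with $\omega$, so $\theta$ is non-decreasing. Consequently
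\[
I_+-I\ge\theta(\omega_1)\int_0^\infty WX_1\,d\omega=\theta(\omega_1)\left[I_+-R(1)\right]>0 .
\]

\paragraph{{\rm iii)} $b\le0$} If $a=b=0$, then $I=0$. Otherwise, (\ref{cons}) gives $u\ge|b|/k$ and $w\ge-k(a-|b|)$. Using $\omega^2/k+k-g=g(f-k)/k$, we get
\[
J\ge(f-k)\left(a+\frac{|b|g}{k}\right).
\]
On the other hand $af-bg\le f\,(a+|b|g/k)$, because $f>k$. The integrand of $I$ is therefore at most that of $I_+$. Equality requires $b=u=0$ and $w=-ka$, which is the condition $U_+$.

\medskip
Thus $p\le p_+$. Integration from $L$ to infinity gives $\varepsilon\le\varepsilon_+$, with equality only for $U_+$.

\subsection*{d) Integration over the momenta}

By (\ref{le1}), $|p_-|$ is at most $kW_0$ plus the modulus of the periodic pressure. For $p_+$ we use $f/(f-k)\le(1-\tau)^{-1}$ when $k\le1$. When $k\ge1$ we use
\[
f-k\ge(f-\kappa)^{3/4}(\kappa-k)^{1/4},\qquad f-\kappa\ge2\kappa\e^{-\kappa}.
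\]
Restoring $L$, these estimates give
\begin{equation}\label{dom}
|p_\pm|\le{\rm const}\cdot L^{-2}\e^{-kL/5}.
\end{equation}
At each momentum, $\varepsilon$ is continuous in $L$, and it is differentiable except at one separation at most. We may therefore integrate $p_-\le p\le p_+$ over $L$ and $\q$ to obtain
\[
\int_{L_1}^{L_2}P_-\,dL\le E_U(L_1)-E_U(L_2)\le\int_{L_1}^{L_2}P_+\,dL,\qquad L_1<L_2 .
\]
As $P_\pm$ are continuous, this proves the pressure bounds. The energy bounds and their equality cases follow from those for $\varepsilon$. Finally, (\ref{Phistar}) and (\ref{dom}) show that the pressure of $U_-^\ell$ tends to $P_-$ as $L-\ell\downarrow0$. This completes the proof of the theorem.

\section{Casimir Energy in Three Dimensions}

We now consider particular boundary conditions. The numerical constants refer to $D=3$ and $m=0$. The comparisons in iii)--vi) hold in every dimension.

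\paragraph{{\rm i)} Maximal repulsion} For $m=0$ the ratio $r$ depends only on the direction of $(\omega,\q)$. Radial integration of (\ref{ep}) gives $E_+=c_+^{(D)}/L^D$, with
\begin{equation}\label{cD}
c_+^{(D)}=\frac{\Gamma(D)\,|S^{D-1}|}{(2\pi)^D}\left\langle-\Li_{D+1}(-1)-\Li_{D+1}(-r)\right\rangle ,
\end{equation}
where the average is over the sphere. Set $r=\e^{2\xi}$, so that $|\omega|/\kappa=1/\cosh\xi$. For $D=3$ this variable is uniformly distributed, and an integration by parts gives
\[
\langle-\Li_4(-r)\rangle=\frac{7\pi^4}{720}+2Z_+,\qquad Z_\pm=-\int_0^\infty\frac{\Li_3(-\e^{\pm2\xi})}{\cosh\xi}\,d\xi .
\]
The inversion formula for $\Li_3$ and its Mellin representation give, respectively,
\begin{align*}
Z_+-Z_-&=\int_0^\infty\frac{4\xi^3+\pi^2\xi}{3\cosh\xi}\,d\xi=16\beta(4)+\frac{2\pi^2}{3}\beta(2),\\
Z_++Z_-&=\int_{{\rm Re}\,t=1/4}\frac{dt}{2\pi i}\,\frac{2\pi^2}{t^3\sin2\pi t}=6\pi\zeta(3),
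\end{align*}
where $\beta(n)=\sum_{j\ge0}(-1)^j(2j+1)^{-n}$. Hence
\begin{equation}\label{c3}
c_+^{(3)}=\frac{7\pi^2}{360}+\frac{6\zeta(3)}{\pi}+\frac{2\beta(2)}{3}+\frac{16\beta(4)}{\pi^2}\approx4.70 ,
\end{equation}
and $P_+=3c_+^{(3)}/L^4$. The first term is the anti-periodic coefficient, and the sum is about $24.5$ times larger.

\paragraph{{\rm ii)} Maximal attraction} The term $k^2/\sinh kL$ in (\ref{pm}) integrates to $\pi^3/(16L^4)$. By (\ref{le1}), the remaining terms lie between the Dirichlet and periodic pressures. Therefore
\begin{equation}
\frac{\pi^3}{16}+\frac{\pi^2}{240}\le-L^4P_-\le\frac{\pi^3}{16}+\frac{\pi^2}{15}.
\end{equation}
The ratio of $P_-$ to the periodic pressure is thus between $(15\pi+1)/16>3$ and $1+15\pi/16<4$.

\paragraph{{\rm iii)} Independent plates} If $U(\q)$ is diagonal, then $a=b$. In this case $af-bg=2aW$, and (\ref{cons}) gives $J\ge2a(C-k)$. Hence
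\[
0\le I\le\int_0^\infty\frac{W^2}{C-k}\,d\omega .
\]
The attraction never exceeds that between Dirichlet plates. The upper bound is attained when a Dirichlet plate faces a plate with $\partial_n\psi=K\psi$. The latter is the Krein--von Neumann condition \cite{AS} of the half-space, and the limiting case of the single-plate stability condition of Ref.~\cite{SE}. Here $G=1+r\e^{-2\kappa L}$, and the largest energy of two independent plates is
\begin{equation}
E=\frac{1}{8L^3}\left(c_+^{(3)}-\frac{7\pi^2}{720}\right)\approx\frac{0.576}{L^3}.
\end{equation}
This is about $48$ times the Dirichlet--Neumann energy $7\pi^2/(5760L^3)$.

\paragraph{{\rm iv)} Oblique conditions} Let $\partial_1$ be a derivative along the plates, and consider
\[
\psi(L)=-\psi(0),\qquad\psi'(L)+\psi'(0)=-2i\nu\,\partial_1\psi(L),\qquad 0<\nu\le1 .
\]
These first-order conditions have $J=f-\nu q_1$ and are consistent. The average of $f/J$ over $\pm\q$ is $f^2/(f^2-\nu^2q_1^2)$, which exceeds one for $q_1\ne0$. Their repulsion is therefore stronger than the anti-periodic one at every separation.

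For $\nu=1$ the energy is given by (\ref{cD}) with $r=(\kappa+q_1)/(\kappa-q_1)$, where $q_1/\kappa$ is uniform on $[-1,1]$. The inversion formula for $\Li_4$ gives $\langle-\Li_4(-r)\rangle=\pi^4/30$, and so
\[
E=\frac{31\pi^2}{720L^3}=\frac{31}{14}\,E_{\rm anti\text{-}periodic}.
\]

\paragraph{{\rm v)} Constant matrices for a massive field} For $m>0$, a constant $U$ is consistent exactly when (\ref{cons}) holds at $k=m$. The constant condition with $J=f-m$ has $f/J>1$, so it is more repulsive than the anti-periodic one. The constant condition with $J=g-2sm+s^2f$ has
\[
\frac{g-s^2f}{J}-1=\frac{2s(m-sf)}{J}=\frac{2sm}{g}+O(s^2).
\]
Since $J\ge g/2$ for $s\le\frac14\tanh(mL/2)$, this expansion can be integrated over $\omega$ and $\q$. For small $s>0$ the force at the given $L$ is therefore more attractive than the periodic one.

\paragraph{{\rm vi)} Differential conditions} The conditions $U_+$ and $U_-^\ell$ are non-local along the plates. Nevertheless, none of the bounds (\ref{main}) improves if we admit only conditions whose coefficients are polynomials in $\Delta_\parallel$.

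To see this, note that every continuous $F\ge0$ on $[0,\infty)$ is a locally uniform limit of polynomials lying strictly below it. Indeed, one approximates $F$ from below on $[0,n+1]$ and subtracts a high power of $t/n$, where $t$ is the variable.

For the upper bounds, we replace $K$ in (\ref{Up}) by such polynomials in $\q^2$. For the lower bounds, we impose $\psi(L)=\eta_n(\q^2)\psi(0)$, with real polynomials $\eta_n\to\e^{-\ell k}$. In (\ref{form}) we take the boundary term $-\rho_n(\q^2)|\psi(0)|^2$, with polynomials satisfying
\[
\rho_n<k\,|1-\eta_n^2|,\qquad \rho_n\to k(1-\e^{-2\ell k}).
\]
The inequalities $\int_0^L|\psi'\pm k\psi|^2dz\ge0$ show that these conditions are consistent and have no zero modes.

In both cases the coefficients of $J$ converge, and so does $p$ at every non-exceptional separation. By (\ref{dom}), the energies converge to those of $U_+$ and $U_-^\ell$, and so do the pressures when $L>\ell$. Taking $\ell=L$ for the energy and $\ell\uparrow L$ for the pressure proves the assertion.

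\section{Casimir Energy in Two Dimensions}

For $D=2$ and $m=0$ the normalised angular measure in (\ref{cD}) is $2\,d\xi/(\pi\cosh\xi)$. Thus $\langle-\Li_3(-r)\rangle=2Z_+/\pi$, and
\begin{equation}
c_+^{(2)}=\frac{27\zeta(3)}{8\pi}+\frac{\beta(2)}{3}+\frac{8\beta(4)}{\pi^2}\approx2.40 .
\end{equation}
This is about $8.36$ times the anti-periodic coefficient $3\zeta(3)/(4\pi)$. For independent plates the largest coefficient is $Z_+/(4\pi^2)\approx0.564$.

On the attractive side, the term $k^2/\sinh kL$ integrates to $7\zeta(3)/(2\pi L^3)$. The Dirichlet and periodic pressures are $-\zeta(3)/(4\pi L^3)$ and $-2\zeta(3)/(\pi L^3)$. The strongest attraction therefore lies between $15/8$ and $11/4$ times the periodic one.

\section{Discussion and Conclusions}

We have found the extreme values of the Casimir energy and force for a scalar field between homogeneous plates, assuming only self-adjointness and stability at all separations. For a real field all values are halved, since the extremal conditions are real.

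The extremal role of periodic and anti-periodic conditions in Ref.~\cite{AM} is a consequence of $M\ge0$. Stability enforces that inequality for a massless field with constant $U$, but not otherwise. Both new extremes rely on modes at the threshold of instability. For $U_+$, the frequency of an odd surface mode tends to zero as the plates separate. For $U_-^\ell$, the functions $\e^{-kz}$ become zero modes at $L=\ell$ for all momenta at once. The term $k^2/\sinh kL$ in (\ref{pm}) is the slope of their frequency at that point.

Stability at all separations is essential. The condition with $J=g-k\tanh(k\ell/2)$ is non-negative for $L\ge\ell$ only, and by (\ref{p}) its attraction diverges as $L\downarrow\ell$.

Our results concern one scalar component at zero temperature, with frequency-independent boundary conditions. We have not addressed which of these conditions can be realised by materials. The proof uses the two-dimensional space of boundary values at each momentum. It remains open whether analogous bounds hold for gauge fields, for several coupled components, or for inhomogeneous plates.

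\end{document}
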